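\documentclass[a4paper,11pt]{amsart}

\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}
\usepackage[all]{xy}

\theoremstyle{plain}
\newtheorem{ThmABC}{Theorem}
\renewcommand{\theThmABC}{\Alph{ThmABC}}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{Defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{Example}[equation]{Example}
\numberwithin{equation}{section}

\newcommand{\FF}{\mathbb F}
\newcommand{\GG}{\mathbb G}
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CCC}{\mathcal C}
\newcommand{\KKK}{\mathcal K}
\newcommand{\NNN}{\mathcal N}
\newcommand{\OOO}{\mathcal O}
\newcommand{\RRR}{\mathcal R}
\newcommand{\Fa}{\mathfrak a}
\newcommand{\syn}{\mathrm{syn}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\HT}{\mathrm{HT}}
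\newcommand{\red}{\mathrm{red}}
\newcommand{\crys}{\mathrm{cris}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\id}{id}

\begin{document}

\title{Syntomification and non-commutative Dieudonn\'e theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that syntomification is fully faithful on reduced $p$-adic complete intersections, and on flat group schemes of finite presentation over such a base, commutative or not.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fix a prime $p$. Dieudonn\'e theory recovers a $p$-divisible group from a module with a filtration and a Frobenius. By Gardner--Madapusi \cite{GM} and Hoff--Lau \cite{HL} this works over every $p$-nilpotent ring. In the version of \cite{HL}, the Tate module is the kernel of an explicit map $\phi_1-\id$ between modules over the sheared Witt vectors.

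This article is about the non-linear form of this principle. The filtration and the Frobenius on the prismatic cohomology of a $p$-adic formal scheme $Y$ come from a stack $Y^{\syn}$, the syntomification of Drinfeld and Bhatt--Lurie. The analogue of taking the kernel of $\phi_1-\id$ is taking sections of $Y^{\syn}$. We show that over a large class of rings, which includes all regular rings, these sections are exactly the points of $Y$. We deduce a full faithfulness theorem for group schemes that need not be commutative or finite.

\subsection{Syntomification}

There is a ring stack $\RRR$ over $\ZZ_p^{\syn}$, locally a quotient of the Witt ring scheme, such that the fiber of $Y^{\syn}\to\ZZ_p^{\syn}$ over an $S$-valued point is $Y(\RRR(S))$; see \S\ref{Se:stacks}. Let
\[
\Map(X^{\syn},Y^{\syn})
\]
be the groupoid of morphisms over $\ZZ_p^{\syn}$. We call such a morphism \emph{geometric} if it is isomorphic to $g^{\syn}$ for some $g\colon X\to Y$.

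\subsection{Main results}

\begin{ThmABC}
\label{Th:A}
Let $X$ be a $p$-adic formal scheme which is locally of the form $\Spf R$, where $R$ is either a reduced noetherian local complete intersection or a $p$-torsion free quasisyntomic ring. For every $p$-adic formal scheme $Y$ the functor
\[
\Hom(X,Y)\to\Map(X^{\syn},Y^{\syn})
\]
is an equivalence.
\end{ThmABC}

Theorem \ref{Th:A} is proved in \S\ref{Se:ff:conclusions}. It applies to regular schemes of characteristic $p$ or of mixed characteristic, with arbitrary ramification, and the case $p=2$ is included. The target $Y$ may have any singularities. For $Y$ over $R$ it follows that $Y(R)$ is the set of sections of $Y^{\syn}\to R^{\syn}$. For affine spaces it follows that every morphism of stacks $\RRR^n\to\RRR$ over $\ZZ_p^{\syn}$ is given by a restricted power series over $\ZZ_p$, and every such morphism over $\FF_p^{\syn}$ by a polynomial over $\FF_p$.

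If $G$ is a flat group scheme over $X$, then $G^{\syn}$ is a group stack over $X^{\syn}$. We regard it as a non-commutative Dieudonn\'e module of $G$.

\begin{ThmABC}
\label{Th:B}
Let $X$ be as in Theorem \ref{Th:A}. Let $G$ and $H$ be flat group schemes over $X$, with $G$ locally of finite presentation. Then the groupoid of homomorphisms of group stacks $G^{\syn}\to H^{\syn}$ over $X^{\syn}$ is equivalent to the set of homomorphisms $G\to H$.
\end{ThmABC}

Theorem \ref{Th:B} is proved in \S\ref{Se:groups}. In characteristic $p$ it is not a formal consequence of Theorem \ref{Th:A}, because $G$ need not be reduced. In fact the conclusion of Theorem \ref{Th:A} fails for the scheme underlying $\alpha_{p^2}^{p+3}$.

\begin{ThmABC}
\label{Th:C}
Let $R=\FF_p[y_1,\ldots,y_{p+3}]/(y_1^{p^2},\ldots,y_{p+3}^{p^2})$. There is a morphism $R^{\syn}\to(\mathbb A^1)^{\syn}$ which is not geometric, and there is an endomorphism of the group stack $(\GG_{a,R})^{\syn}$ over $R^{\syn}$ which is not geometric.
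\end{ThmABC}

Theorem \ref{Th:C} is proved in \S\ref{Se:exotic}. So reducedness cannot be omitted from Theorems \ref{Th:A} and \ref{Th:B}, in contrast with the theory of $p$-divisible groups. Proposition \ref{Pr:Theta} gives a formula for the defect over all quasisyntomic $\FF_p$-schemes.

\subsection{Outline}

Let $\OOO^{\syn}(R)$ be the ring of sections of $\RRR$ over $R^{\syn}$. For affine $Y$, Theorem \ref{Th:A} says that $\OOO^{\syn}(R)=R$.

\begin{enumerate}
\item
For quasiregular semiperfectoid $R$, the ring $\OOO^{\syn}(R)$ is the middle cohomology of a complex of Witt vectors with three terms. This gives $\OOO^{\syn}=\OOO\oplus\KKK$, where $\KKK$ has a separated filtration whose quotients embed into the $p$-torsion of the Nygaard quotients of prismatic cohomology. See \S\ref{Se:complex}.
\item
In characteristic $p$ the Rees ring of the Nygaard filtration carries a Frobenius lift in non-negative degrees, and Dwork's lemma yields a formula for $\KKK$. It shows that $\KKK$ vanishes on $k[x]/(x^e)$, but not in general. See \S\ref{Se:char-p}.
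\item
A section of $\KKK$ is determined by its restriction to any localization of characteristic $p$ that detects the $p$-power torsion of $R$. This gives Theorem \ref{Th:A}. See \S\ref{Se:ff}.
\item
The points of $G$ on which a homomorphism $G^{\syn}\to H^{\syn}$ is geometric are stable under multiplication. Over an algebraically closed field, $G$ is covered by a product of a smooth scheme and schemes $\Spec k[x]/(x^e)$. This gives Theorem \ref{Th:B}. See \S\ref{Se:groups}.
\end{enumerate}

\subsection{Relation with earlier work}

Full faithfulness of the crystalline Dieudonn\'e functor under regularity or complete intersection hypotheses goes back to \cite{BM, dJM}. Prismatic Dieudonn\'e theory classifies $p$-divisible groups over quasisyntomic rings \cite{ALB}, and the classifications of \cite{GM, HL} need no hypothesis on the base. Finite commutative group schemes are treated in \cite{Mo, MM}. In \cite{Mo} the Dieudonn\'e $F$-gauge of $G$ is obtained from the cohomology of $BG$, which is our reason for viewing $G^{\syn}$ as its non-commutative counterpart.

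The ring stack $\RRR$ is due to Drinfeld \cite{Dr} and Bhatt--Lurie \cite{BL, Bh}. Li--Mondal \cite{LiM} determine the endomorphisms of the de Rham ring stack, and Lahoti--Manam \cite{LaM} study $\ZZ_p^{\syn}$ as a moduli space of ring stacks, following a conjecture of Drinfeld. These results concern maps which respect the ring structure, and which therefore act on the cohomology of all schemes at once. Here $X$ and $Y$ are fixed and the maps are arbitrary.

When $X$ and $Y$ are both $p$-torsion free and quasiregular semiperfectoid, Theorem \ref{Th:A} is close to the universal property of the initial prism \cite{BS}; see \cite{Ho} for a derived form of that property. The universal property refers to a $\delta$-structure, which a morphism of syntomifications is not required to preserve.

Our model for $\RRR$ involves a modified Verschiebung of the kind used in \cite{Dr2} and \cite[\S2]{HL}. The monomial calculation in \S\ref{Se:curvilinear} follows the description of $A_{\crys}$ in \cite[\S8]{BMS}.

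\subsection{Limitations}

Unlike the results of \cite{GM, HL}, Theorem \ref{Th:B} is not a classification, since we do not describe the essential image. We also do not decide whether Theorem \ref{Th:A} holds for $R=\ZZ/p^n$ with $n\ge2$.

\subsection{Notation}

Formal schemes are $p$-adic with locally bounded $p$-power torsion, and a group scheme over a formal scheme means a group object in formal schemes. The components of a Witt vector $x$ are $x_0,x_1,\ldots$\,. A ring homomorphism and the induced map of Witt rings are denoted by the same letter.

\section{Syntomic functions}

In this section we state the known results that will be used, and we define the ring $\OOO^{\syn}(R)$.

\subsection{Quasisyntomic rings}
\label{Se:qsyn}

We refer to \cite[\S\S3--4]{BMS}. A $p$-complete ring $R$ is quasisyntomic if it has bounded $p$-power torsion and $L_{R/\ZZ_p}$ has $p$-complete Tor amplitude in $[-1,0]$. Noetherian $p$-complete local complete intersections are quasisyntomic. Every quasisyntomic ring has a quasisyntomic covering by a quasiregular semiperfectoid (qrsp) ring, and all terms of the completed \v Cech nerve of such a covering are qrsp. The $p$-completed exterior powers of the cotangent complex satisfy quasisyntomic descent.

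\subsection{The Nygaard filtration}
\label{Se:Nygaard}

Let $R$ be a qrsp algebra over a perfectoid ring $R_0$. Write $R_0=A_0/\xi$ with $A_0=W(R_0^\flat)$, and put $d=\varphi(\xi)$. Let $(A,(d))$ be the initial prism of $R$. It is a bounded prism over $A_0$. Put
\[
N^i=\{b\in A\mid\varphi(b)\in d^iA\},\qquad
\varphi_i=\varphi/d^i\colon N^i\to A,
\]
with $N^i=A$ for $i\le0$. The ring $A/d$ carries the increasing conjugate filtration $\Fil_\bullet$. Its graded pieces are the discrete modules
\[
\Lambda^l(R)=\bigl({\textstyle\bigwedge^l}L_{R/R_0}[-l]\bigr)^\wedge,
\]
and the structure map $R\to A/d$ identifies $R$ with $\Fil_0$. By \cite[Theorem 12.2]{BS}, the map $\varphi_i$ induces an isomorphism $N^i/N^{i+1}\cong\Fil_i(A/d)$. Hence $A/N^1\cong R$, and $A/N^i$ has a finite filtration with quotients among the $\Lambda^l(R)$, which is functorial in the $R_0$-algebra $R$. The module $N^i$ is derived $(p,\xi)$-complete and separated, hence classically complete.

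If $pR=0$ we can take $R_0=\FF_p$ and $\xi=d=p$. Then $A=A_{\crys}(R)$ is $p$-torsion free, and $N^1$ is the pd ideal $\ker(A_{\crys}(R)\to R)$; see \cite[\S8]{BMS} and \cite[\S3.4]{ALB}.

\subsection{The stacks}
\label{Se:stacks}

For the following facts see \cite[Chapter 5 and \S6.1]{Bh} and \cite[\S6]{GM}. All stacks are defined on the category of $p$-nilpotent rings.

For a line bundle $L$ let $W(L)$ be the twist of $W$ by $L$ with respect to the Teichm\"uller action of $\GG_m$. The $n$th component of a section of $W(L)$ lies in $L^{p^n}$. The Frobenius $F\colon W(L)\to W(L^p)$ is surjective for the fpqc topology.

The stack $\ZZ_p^\Delta$ classifies Cartier--Witt divisors $I\to W$. The stack $\ZZ_p^\NNN$ classifies homomorphisms of $W$-module schemes $M\to W$ which fit into a diagram with exact rows
\begin{equation}
\label{Eq:fCW}
\xymatrix{
0\ar[r]&W(L)[F]\ar[r]\ar[d]&M\ar[r]\ar[d]&F_*I\ar[r]\ar[d]&0\\
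0\ar[r]&W[F]\ar[r]&W\ar[r]^-F&F_*W\ar[r]&0
}
\end{equation}
for a line bundle $L$ and a Cartier--Witt divisor $I\to W$. We write $\RRR$ for each of the ring stacks $W/I$ and $W/M$.

There are two open immersions $j_{\HT},j_{\dR}\colon\ZZ_p^\Delta\to\ZZ_p^\NNN$ with disjoint images. The first is given by $M=I$, so that $W/M=W/I$. The second is given by $M=W\times_{F_*W}F_*I$, and in this case $F$ induces an isomorphism of ring stacks $W/M\cong W/I$.

For a formal scheme $Y$, the stacks $Y^\Delta\to\ZZ_p^\Delta$ and $Y^\NNN\to\ZZ_p^\NNN$ have fiber $Y(\RRR(S))$ over an $S$-valued point, where $\RRR(S)$ is viewed as an animated ring. The stack $Y^{\syn}$ is obtained from $Y^\NNN$ by identifying the two open copies of $Y^\Delta$. These functors preserve Tor-independent fiber products, open immersions and Zariski coverings, and they send quasisyntomic coverings to fpqc epimorphisms.

\subsection{Rees coordinates}
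\label{Se:Rees}

In the situation of \S\ref{Se:Nygaard} the stacks have the following description; see \cite[\S5.5]{Bh}. The $\delta$-structure gives a ring homomorphism $A\to W(A)$, written $b\mapsto\tilde b$. We have $R^\Delta=\Spf A$. The Cartier--Witt divisor is $\tilde d\colon W\to W$, and the tautological map from $R$ is $R\to A/d\to W(A)/\tilde d$. Moreover
\[
R^\NNN=[\Spf B/\GG_m],\qquad B=\bigoplus_{i\in\ZZ}N^it^{-i},
\]
with respect to the $(p,\xi)$-adic topology. Here $N^it^{-i}$ has degree $i$. Let $L=\OOO(1)$ and $u=\xi t^{-1}$, so that $u\colon\OOO\to L$ and $t\colon L\to\OOO$. The module $M$ is the pushout of $W[F]\to W$ along $[u]\colon W[F]\to W(L)[F]$, and $M\to W$ is given by $[t]$ on $W(L)[F]$ and by $\tilde\xi$ on $W$. The two open immersions are induced by the ring homomorphisms $B\to A$ defined by
\[
j_{\dR}\colon\ bt^{-i}\mapsto b,
\qquad\qquad
j_{\HT}\colon\ bt^{-i}\mapsto\varphi_i(b).
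\]
All this is functorial in $R$. The identifications of the two restrictions of $M$ with the modules attached to $\tilde d$ in \S\ref{Se:stacks} come from $A_0$. There they are unique, because $\tilde d$ is a non-zero-divisor in $W(A_0)$.

\subsection{The ring of syntomic functions}

\begin{Defn}
For a formal scheme $X$ let $\OOO^{\syn}(X)=\RRR(X^{\syn})$. In other words, $\OOO^{\syn}(X)$ is the equalizer of
\[
j_{\dR}^*,\,j_{\HT}^*\colon\RRR(X^\NNN)\to\RRR(X^\Delta)
\]
in animated rings.
\end{Defn}

By \S\ref{Se:stacks} this is a sheaf on quasisyntomic formal schemes, equipped with a homomorphism $\OOO\to\OOO^{\syn}$. For $Y=\Spf E$, the definition of $Y^{\syn}$ gives
\begin{equation}
\label{Eq:affine}
\Map(X^{\syn},Y^{\syn})=\Map(E,\OOO^{\syn}(X)),
\end{equation}
where the right side denotes homomorphisms of animated rings.

\section{A complex of Witt vectors}
\label{Se:complex}

In this section $R$ is a qrsp algebra over a fixed perfectoid ring $R_0=A_0/\xi$. We compute $\OOO^{\syn}(R)$ by a complex that is functorial in $R$.

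\subsection{A model of the ring stack}

Define $v\in W(A_0)$ by $\tilde\xi=[\xi]+V(v)$, and put $v'=\varphi(v)$. Both $F$ and $\varphi$ send $\tilde\xi$ to $\tilde d$, so
\begin{equation}
\label{Eq:d}
\tilde d=[\xi^p]+pv=[d]+V(v').
\end{equation}
Let $\CCC$ be the following complex of abelian sheaves on $R^\NNN$ in degrees $[-1,0]$:
\[
W(L)\oplus W\longrightarrow W\oplus W(L^p),\qquad
(a,y)\longmapsto\bigl([t]a+V(vy),\;Fa-[u^p]y\bigr).
\]

\begin{Lemma}
\label{Le:model}
There is a quasi-isomorphism $[M\to W]\to\CCC$. The identifications of $j_{\dR}^*\RRR$ and $j_{\HT}^*\RRR$ with $[\tilde d\colon W\to W]$ are induced by the homomorphisms of complexes
\begin{align*}
j_{\dR}^*\CCC\to[W\to W]&:& (a,y)&\mapsto y,& (x,c)&\mapsto Fx-c,\\
j_{\HT}^*\CCC\to[W\to W]&:& (a,y)&\mapsto a,& (x,c)&\mapsto x+V(v'c).
\end{align*}
\end{Lemma}

\begin{proof}
The homomorphism $(a,y)\mapsto Fa-[u^p]y$ is surjective. Its kernel $M'$ is an extension of $F_*W$ by $W(L)[F]$. The map $M\to M'$ defined by $(g,w)\mapsto(g+[u]w,Fw)$ for $g\in W(L)[F]$ and $w\in W$ is a morphism of extensions, hence an isomorphism. If $(g,w)$ maps to $(a,y)$ then
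\[
[t]g+\tilde\xi w=[t]a+V(v)w=[t]a+V(vy).
\]
This gives the quasi-isomorphism.

Under $j_{\dR}$ we have $t=1$ and $u=\xi$, and \eqref{Eq:d} gives
\[
F(a+V(vy))-(Fa-[\xi^p]y)=\tilde dy.
\]
Under $j_{\HT}$ we have $t=d$ and $u=1$, the element $v$ becomes $v'$, and \eqref{Eq:d} gives
\[
[d]a+V(v'y)+V(v'(Fa-y))=\tilde da.
\]
So both formulas define homomorphisms of complexes. On the subcomplex $[M\to W]$, the first consists of the projection $M\to F_*W$ and of $F$. The second consists of an isomorphism $M\cong W$ of $W$-modules and of the identity. These are the identifications of \S\ref{Se:stacks}.
\end{proof}

\subsection{Sections}

For $j\ge0$ we use the notation
\[
W(N^j)=\{x\in W(A)\mid x_n\in N^{jp^n}\text{ for all }n\},
\]
and we define $\varphi_j\colon W(N^j)\to W(A)$ by applying $\varphi_{jp^n}$ to the $n$th component. This map preserves the $V$-adic filtration.

\begin{Lemma}
\label{Le:sections}
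For $j\ge0$ the sheaf $W(L^j)$ has no higher cohomology on $R^\NNN$. The homomorphism $j_{\dR}^*$ identifies its group of sections with $W(N^j)$, and $j_{\HT}^*$ corresponds to $\varphi_j$.
\end{Lemma}

\begin{proof}
The stack $R^\NNN$ is the colimit of the stacks $[\Spec(B/(p,\xi)^m)/\GG_m]$. On the $m$th stack the cohomology of $L^i$ is $N^i/(p,\xi)^mN^i$, placed in degree zero. Since $N^i$ is complete, $R\Gamma(R^\NNN,L^i)=N^i$. The sheaf $W(L^j)$ is complete for the $V$-adic filtration, whose quotients are the $L^{jp^n}$. So the cohomology is as stated, and the two restriction maps can be read off componentwise from \S\ref{Se:Rees}.
\end{proof}

Let $C(R)$ be the following complex in degrees $[-1,1]$:
\begin{gather}
\notag
W(N^1)\xrightarrow{\;\partial\;}W(A)\oplus W(N^p)\xrightarrow{\;\partial\;}W(A),\\
\label{Eq:partial}
\partial a=\bigl(a+V(v\,\varphi_1a),\;Fa-[\xi^p]\varphi_1a\bigr),\\
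\label{Eq:cocycle}
\partial(x,c)=Fx-\varphi x-c-V(v'\varphi_pc).
\end{gather}
We will repeatedly use the following triangularity. The first non-zero component of $a+V(v\,\varphi_1a)$ has the same position and the same value as that of $a$, and the same holds for $c+V(v'\varphi_pc)$ and $c$.

\begin{Prop}
\label{Pr:complex}
The ring $\OOO^{\syn}(R)$ is discrete with additive group $H^0(C(R))$. The formula $(x,c)\mapsto x_0\bmod N^1$ defines a ring homomorphism
\[
\rho\colon\OOO^{\syn}(R)\to R,
\]
which is independent of $R_0$ and $\xi$ and is left inverse to $R\to\OOO^{\syn}(R)$.
\end{Prop}

\begin{proof}
By Lemmas \ref{Le:model} and \ref{Le:sections}, the complex underlying $\OOO^{\syn}(R)$ is the truncation $\tau^{\le0}$ of the fiber of $j_{\dR}^*-j_{\HT}^*$, and this fiber is the complex
\[
W(N^1)\oplus W(A)\to W(A)\oplus W(N^p)\oplus W(A)\to W(A)
\]
with differentials
\begin{align*}
(a,y)&\mapsto\bigl(a+V(vy),\;Fa-[\xi^p]y,\;y-\varphi_1a\bigr),\\
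(x,c,z)&\mapsto Fx-c-\varphi x-V(v'\varphi_pc)-\tilde dz.
\end{align*}
The conditions $y=\varphi_1a$ and $z=0$ define a subcomplex with acyclic quotient, and this subcomplex is $C(R)$. By triangularity $H^{-1}(C(R))=0$.

The ring homomorphism $\OOO^{\syn}(R)\to\RRR(R^\Delta)\to A/d$ involves no choices. Computed by means of $j_{\HT}^*$, it sends $(x,c)$ to $\varphi(x_0)$. By \S\ref{Se:Nygaard} it therefore takes values in $R\subseteq A/d$ and coincides with $\rho$. Its composition with $R\to\OOO^{\syn}(R)$ is the structure map $R\to A/d$ by \S\ref{Se:Rees}.
\end{proof}

\begin{Cor}
\label{Co:split}
On quasisyntomic formal schemes, $\OOO^{\syn}$ is a sheaf of discrete rings, and $\OOO^{\syn}=\OOO\oplus\KKK$ with $\KKK=\ker\rho$.
\end{Cor}

\begin{proof}
This holds on qrsp rings by Proposition \ref{Pr:complex}, and in general by descent.
\end{proof}

\subsection{Leading terms}

For $n\ge1$ let $\KKK^n(R)\subseteq H^0(C(R))$ be the group of classes of cocycles $(x,c)$ with $x\in V^nW(A)$.

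\begin{Lemma}
\label{Le:leading}
We have $\KKK^1(R)=\KKK(R)$ and $\bigcap_n\KKK^n(R)=0$. For $n\ge1$ the formula $(x,c)\mapsto x_n$ defines an injective homomorphism
\[
\lambda_n\colon\KKK^n(R)/\KKK^{n+1}(R)\to A/N^{p^n}
\]
whose image is annihilated by $p$.
\end{Lemma}

\begin{proof}
For $n\ge0$ let $Z^n$ be the group of cocycles $(x,c)$ with $x\in V^nW(A)$. If $\partial a=(x,c)$ lies in $Z^n$, then $a\in V^nW(A)$ and $x_n=a_n\in N^{p^n}$ by triangularity. Conversely, if $(x,c)\in Z^n$ and $x_n\in N^{p^n}$, then $a=V^n[x_n]$ lies in $W(N^1)$, and $(x,c)-\partial a\in Z^{n+1}$. So $\lambda_n$ is well-defined and injective. The case $n=0$ gives $\KKK^1(R)=\KKK(R)$.

Let $(x,c)\in Z^n$ with $n\ge1$. Then $Fx-\varphi x\equiv V^{n-1}[px_n]$ modulo $V^nW(A)$. By \eqref{Eq:cocycle} and triangularity we get $px_n=c_{n-1}$, which lies in $N^{p^n}$.

Finally let $z$ be a cocycle such that for each $n$ there is an element $a^{(n)}$ with $z-\partial a^{(n)}\in Z^n$. Then $a^{(n+1)}-a^{(n)}\in V^nW(A)$, so the $a^{(n)}$ converge to some $a\in W(N^1)$. The cocycle $z-\partial a$ has the form $(0,c)$, and $c=0$ by \eqref{Eq:cocycle} and triangularity.
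\end{proof}

\section{Characteristic $p$}
\label{Se:char-p}

In this section we take $R_0=\FF_p$ and $\xi=d=p$. Then $v=v'$ is determined by $V(v)=p-[p]$, so its image in $W(\FF_p)$ is $1$.

\subsection{A formula for $\KKK$}

Let $R$ be a qrsp $\FF_p$-algebra. Let $W(pN^p)$ be the group of all $c\in W(A)$ with $c_n\in pN^{p^{n+1}}$ for all $n$, and let $W(pA)$ be the kernel of $W(A)\to W(A/p)$.

\begin{Lemma}
\label{Le:Dwork}
There are surjective homomorphisms
\[
F-\varphi\colon W(A)\to W(pA),\qquad
F-[p^p]\varphi_1\colon W(N^1)\to W(pN^p).
\]
The zeroth component identifies their kernels with $A$ and $N^1$, respectively.
\end{Lemma}

\begin{proof}
The graded ring $D=\bigoplus_{i\ge0}N^i$ is $p$-torsion free. Define a ring endomorphism $\psi$ of $D$ by sending $b\in N^i$ to $p^{pi}\varphi_i(b)\in N^{pi}$. We claim that $\psi$ lifts the Frobenius of $D/pD$. Put $b'=\varphi_i(b)$. Modulo $pA$ we have $p^{pi}b'\equiv p^ib'=\varphi(b)\equiv b^p$, so we can write $p^{pi}b'-b^p=pb''$ with $b''\in A$. Then
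\[
p\varphi(b'')=p^{pi}(\varphi(b')-b'^p)\in p^{pi+1}A.
\]
Thus $b''\in N^{pi}$, which proves the claim.

By Dwork's lemma, the ghost map identifies $W(D)$ with the set of sequences $(w_n)$ such that $w_{n+1}-\psi(w_n)\in p^{n+1}D$ for all $n$. Induction on $n$ shows that it identifies $W(pD)$ with the set of all sequences such that $w_n\in p^{n+1}D$. On ghost components $F-\psi$ is given by $(w_n)\mapsto(w_{n+1}-\psi(w_n))$. Hence the homomorphism
\[
W(D)\to D\oplus W(pD),\qquad a\mapsto(a_0,\,Fa-\psi a)
\]
is bijective. The same argument applies to Witt vectors whose $n$th component, or equivalently whose $n$th ghost component, is homogeneous of degree $jp^n$ for all $n$. The cases $j=0$ and $j=1$ give the lemma.
\end{proof}

\begin{Prop}
\label{Pr:Theta}
The map $(x,c)\mapsto c$ induces a functorial isomorphism between $\KKK(R)$ and the kernel of
\[
\Theta\colon W(N^p)/W(pN^p)\to W(A/p),\qquad c\mapsto c+V(\varphi_pc).
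\]
\end{Prop}

\begin{proof}
By \eqref{Eq:cocycle} and Lemma \ref{Le:Dwork}, an element $c\in W(N^p)$ is the second entry of a cocycle iff $\Theta(c)=0$. By \eqref{Eq:partial} and Lemma \ref{Le:Dwork}, it is the second entry of a coboundary iff $c\in W(pN^p)$. So we get a surjection $H^0(C(R))\to\ker\Theta$ whose kernel $P$ consists of the classes of the cocycles $(x,0)$.

By Lemma \ref{Le:Dwork} these cocycles are parametrised by $x_0\in A$, and the coboundaries among them are those with $x_0\in N^1$. Thus $\rho\colon P\to R$ is bijective, and $\ker\rho$ maps isomorphically to $\ker\Theta$.
\end{proof}

The source of $\Theta$ consists of the Witt vectors of $D/pD$ with $n$th component in $N^{p^{n+1}}/pN^{p^{n+1}}$. We will refer to its elements by these components.

\subsection{Curvilinear rings}
\label{Se:curvilinear}

\begin{Prop}
\label{Pr:curvilinear}
We have $\KKK(k[x]/(x^e))=0$ for every field $k$ of characteristic $p$ and every $e\ge1$.
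\end{Prop}

\begin{proof}
After a quasisyntomic covering it suffices to consider the qrsp ring $R=k[x^{1/p^\infty}]/(x^e)$ with $k$ perfect. Then $A$ is the $p$-completion of the free $W(k)$-module with basis
\[
\epsilon_\alpha=[x]^{e\alpha}/\lfloor\alpha\rfloor!,\qquad\alpha\in e^{-1}\NN[1/p].
\]
The element $\varphi(\epsilon_\alpha)$ is a unit multiple of $p^{\lfloor\alpha\rfloor}\epsilon_{p\alpha}$. Hence $N^i$ is topologically spanned by the elements $p^{\max(i-\lfloor\alpha\rfloor,0)}\epsilon_\alpha$. For $i\ge1$ it follows that the image of $\varphi_{i-1}(N^{i-1})$ in $A/p$ is spanned by the $\epsilon_\beta$ with $\beta<pi$, while the image of $N^{pi}$ is spanned by the $\epsilon_\beta$ with $\beta\ge pi$. So these two images meet in zero.

Assume that $c\in\ker\Theta$ is non-zero. Let $c_n\in N^i/pN^i$ be its first non-zero component, where $i=p^{n+1}$. The $n$th component of the equation $\Theta(c)=0$ says that $c_n=pb$ for some $b\in A$, and then $b\in N^{i-1}$. The next component says that
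\[
c_{n+1}+\varphi_{i-1}(b)=0\quad\text{in }A/p.
\]
Since $c_{n+1}$ comes from $N^{pi}$, we obtain $\varphi_{i-1}(b)\in pA$. Thus $b\in N^i$ and $c_n=0$, a contradiction. Now apply Proposition \ref{Pr:Theta}.
\end{proof}

\subsection{A non-geometric section}
\label{Se:exotic}

\begin{proof}[Proof of Theorem \ref{Th:C}]
Put $m=p+3$, so that $m(p-1)>p^2$. Let $S$ be a qrsp $R$-algebra and $A=A_{\crys}(S)$. Choose lifts $z_i\in A$ of the images of the $y_i$ in $S$, and put
\[
x_i=z_i^{p^2}\in N^1,\qquad
w=\prod_{i=1}^mz_i^{p(p-1)}.
\]
Then $w^p=\prod x_i^{p-1}$ lies in $N^{m(p-1)}\subseteq N^{p^2+1}$. Consider
\[
c=(p^pw,\,-w^p,\,0,\,0,\ldots)\in W(N^p)/W(pN^p).
\]

Since $N^1$ is a pd ideal, a change of the lifts changes $z_i^p$ and $x_i$ by elements of $pN^1$. So it changes $p^pw$ by an element of $pN^p$, and $w^p$ by an element of $pN^{m(p-1)}$. Hence $c$ is independent of the lifts and functorial in $S$.

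In $W(A/p)$ we have $c=V[-w^p]$. We also have $\varphi_p(c)=[w^p]$ there, because $\varphi_p(p^pw)=\varphi(w)\equiv w^p$ and $\varphi_{p^2}(w^p)\equiv0$ modulo $p$. The element $w^p$ has square zero in $A/p$ since $x_i^p\in pA$. Therefore
\[
\Theta(c)=V([-w^p]+[w^p])=0.
\]
By Proposition \ref{Pr:Theta} and descent, the elements $c$ define a section $\kappa\in\KKK(R)$.

Now take $S=\FF_p[y_1^{1/p^\infty},\ldots,y_m^{1/p^\infty}]/(y_1^{p^2},\ldots,y_m^{p^2})$ and $z_i=[y_i]$. Then $A/p$ is the pd envelope of the regular sequence $x_1,\ldots,x_m$, in which $\prod x_i^{p-1}$ is non-zero. So $\kappa\ne0$. By \eqref{Eq:affine}, $\kappa$ is a non-geometric morphism $R^{\syn}\to(\mathbb A^1)^{\syn}$. Multiplication by $\kappa$ is an endomorphism of the group stack $(\GG_{a,R})^{\syn}=\RRR$ over $R^{\syn}$. It sends the geometric section $1$ to $\kappa$, so it is not geometric.
\end{proof}

\section{Full faithfulness}
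\label{Se:ff}

In this section we reduce the vanishing of $\KKK$ to Proposition \ref{Pr:curvilinear}, and we pass from affine to general targets.

\subsection{Detection of torsion}

\begin{Defn}
Let $R$ be a quasisyntomic ring. A \emph{detecting localization} of $R$ is a ring of fractions $Q=T^{-1}R$ such that $pQ=0$ and $R[p^\infty]\to Q$ is injective. We allow $Q=0$.
\end{Defn}

\begin{Lemma}
\label{Le:torsion}
Let $Q$ be a detecting localization of $R$. Let $E$ be a complex of $R$-modules such that $E\otimes^L_RP$ has no cohomology in negative degrees for every $R/p$-module $P$. Then $H^0(E)[p^\infty]\to H^0(E\otimes_RQ)$ is injective.
\end{Lemma}

\begin{proof}
Let $\Fa=R[p^\infty]$ and $E'=E\otimes^L_RR/\Fa$. Since $R/\Fa$ is $p$-torsion free, the cone of $p\colon E'\to E'$ is $E\otimes^L_RR/(\Fa,p)$, which has no $H^{-1}$. So $H^0(E')$ is $p$-torsion free, and every element of $H^0(E)[p^\infty]$ comes from $H^0(E\otimes^L_R\Fa)$. This last group injects into $H^0(E\otimes_RQ)$ because $Q/\Fa$ is an $R/p$-module.
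\end{proof}

\begin{Prop}
\label{Pr:detect}
If $Q$ is a detecting localization of $R$, then $\KKK(R)\to\KKK(Q)$ is injective.
\end{Prop}

\begin{proof}
Let $R_0=\ZZ_p[p^{1/p^\infty}]^\wedge$ and $R'=R\mathbin{\hat\otimes}_{\ZZ_p}R_0$. Choose a quasisyntomic covering $R'\to S$ with $S$ qrsp, and put $S'=S\mathbin{\hat\otimes}_{R'}S$ and $S_Q=S\otimes_RQ$. The rings $S$, $S'$ and $S_Q$ are qrsp $R_0$-algebras. For a functor $\Phi$ from such algebras to abelian groups, call an element of $\Phi(S)$ \emph{negligible} if it is annihilated by $p$, its two images in $\Phi(S')$ agree, and its image in $\Phi(S_Q)$ is zero.

We claim that negligible elements of $\Lambda^l(S)$ are zero. Let
\[
E=\bigl({\textstyle\bigwedge^l}L_{R'/R_0}[-l]\bigr)^\wedge.
\]
This complex has $p$-complete Tor amplitude in $[0,l]$ over $R'$, and hence over $R$, so Lemma \ref{Le:torsion} applies to it. By descent, $H^0(E)$ is the equalizer of $\Lambda^l(S)\rightrightarrows\Lambda^l(S')$. Since $Q$ is a localization of $R$ annihilated by $p$, the complex $E\otimes_RQ$ is the analogue of $E$ for the ring $R'\otimes_RQ$. So descent also shows that $H^0(E\otimes_RQ)$ injects into $\Lambda^l(S_Q)$. The claim now follows from Lemma \ref{Le:torsion}.

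By the functorial filtration of \S\ref{Se:Nygaard}, negligible elements of $(A/N^i)(S)$ are zero as well. Let $\kappa\in\KKK(R)$ map to zero in $\KKK(Q)$, and let $\kappa_S$ be its image in $\KKK(S)=\KKK^1(S)$. If $\kappa_S\in\KKK^n(S)$, then $\lambda_n(\kappa_S)$ is negligible by Lemma \ref{Le:leading} and functoriality, so $\kappa_S\in\KKK^{n+1}(S)$. Hence $\kappa_S=0$ by Lemma \ref{Le:leading}. Since $R\to S$ is a quasisyntomic covering, $\kappa=0$.
\end{proof}

\subsection{Non-affine targets}

\begin{Lemma}
\label{Le:locally-affine}
Let $f\in\Map(X^{\syn},Y^{\syn})$. For every open $V\subseteq Y$ there is an open $U\subseteq X$, depending only on $V$ and the isomorphism class of $f$, such that $f$ maps $U^{\syn}$ into $V^{\syn}$. The sets $U$ cover $X$ if the sets $V$ cover $Y$. For $f=g^{\syn}$ we have $U=g^{-1}(V)$.
\end{Lemma}

\begin{proof}
At the point $u=t=0$ of $\FF_p^\NNN$ we have $M=W[F]\oplus F_*W$, and $M\to W$ is $(0,V)$; see Lemma \ref{Le:model}. So there is a homomorphism of ring stacks $\GG_a=W/VW\to\RRR$ at this point. It induces a morphism $h\colon X\otimes\FF_p\to X^{\syn}$ which is functorial in $X$. Let $U$ be the inverse image of $V^{\syn}$ under $f\circ h$. The last two assertions are clear.

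Let $k$ be an algebraically closed field and $x\in U(k)$. The reduced stack of $k^\NNN$ is $[\Spec k[u,t]/(ut)\,/\,\GG_m]$, and the only open neighborhood of its origin is the whole stack. Since the origin is given by $h$, the morphism $f\circ x^{\syn}$ has image in $V^{\syn}$.

It remains to see that every geometric point of $U^{\syn}$ lies in the image of some $x^{\syn}$. The Frobenius is bijective on $W(k)$, so $W[F]$ has no non-zero points and no non-trivial torsors over $k$. By \eqref{Eq:fCW} we get $\RRR(k)\cong W(k)/p$ at every $k$-valued point of $\ZZ_p^\NNN$. Thus a point of $U^\NNN(k)$ is given by a point of $\ZZ_p^\NNN(k)$ and a point $x$ of $U$ with values in the algebraically closed field $\RRR(k)$. It lies in the image of $x^\NNN$.
\end{proof}

\begin{Cor}
\label{Co:faithful}
If $X$ is quasisyntomic, then $\Map(X^{\syn},Y^{\syn})$ is equivalent to a set, and $\Hom(X,Y)$ injects into this set. The property of being geometric is Zariski local on $X$.
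\end{Cor}

\begin{proof}
By Lemma \ref{Le:locally-affine} the first two assertions reduce to the case where $Y$ is affine. There they follow from \eqref{Eq:affine} and Corollary \ref{Co:split}. The last assertion follows by gluing.
\end{proof}

\subsection{Dense morphisms}

\begin{Defn}
A morphism $g\colon Z\to X$ of quasisyntomic formal schemes is called \emph{dense} if $\KKK\to g_*\KKK$ is an injective homomorphism of Zariski sheaves on $X$.
\end{Defn}

Quasisyntomic coverings are dense, and compositions of dense morphisms are dense.

\begin{Lemma}
\label{Le:dense-Q}
Let $Q$ be a detecting localization of $R$, and let $X$ be a quasisyntomic formal scheme which is flat over $\Spf R$. Then $X\times_{\Spf R}\Spec Q\to X$ is dense.
\end{Lemma}

\begin{proof}
Let $\Spf R'\subseteq X$ be an affine open. Lemma \ref{Le:torsion} with $E=R'$ shows that $R'\otimes_RQ$ is a detecting localization of $R'$. So Proposition \ref{Pr:detect} applies.
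\end{proof}

\begin{Lemma}
\label{Le:dense}
Let $g\colon Z\to X$ be dense and $f\in\Map(X^{\syn},Y^{\syn})$. If $f\circ g^{\syn}$ is geometric, then $f$ is geometric.
\end{Lemma}

\begin{proof}
By Lemma \ref{Le:locally-affine} and Corollary \ref{Co:faithful} we can assume that $Y=\Spf E$. Then $f$ corresponds to a ring homomorphism $E\to\OOO(X)\oplus\KKK(X)$, and $f$ is geometric iff the second component is zero. This can be tested in $\KKK(Z)$.
\end{proof}

\subsection{Conclusions}
\label{Se:ff:conclusions}

\begin{Defn}
A quasisyntomic formal scheme is called \emph{admissible} if it is covered by affine opens $\Spf R$ such that $R$ has a detecting localization $Q$ which is a finite product of rings $k[x]/(x^e)$ for fields $k$. It is \emph{strictly admissible} if $Q$ can be chosen to be a finite product of fields.
\end{Defn}

\begin{Example}
\label{Ex:admissible}
The formal schemes $X$ of Theorem \ref{Th:A} are strictly admissible. If $R$ is $p$-torsion free, take $Q=0$. If $R$ is reduced and noetherian, let $Q$ be the product of its local rings at the minimal primes that contain $p$. An element of $R[p^\infty]$ vanishes at all other minimal primes, so $R[p^\infty]$ injects into $Q$.
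\end{Example}

\begin{Thm}
\label{Th:ff}
If $X$ is admissible, then $\Hom(X,Y)\to\Map(X^{\syn},Y^{\syn})$ is an equivalence for every formal scheme $Y$.
\end{Thm}

\begin{proof}
The Zariski sheaf $\KKK$ on $X$ is zero by Lemma \ref{Le:dense-Q} and Proposition \ref{Pr:curvilinear}. In other words $\emptyset\to X$ is dense, so every morphism is geometric by Lemma \ref{Le:dense}. The rest is Corollary \ref{Co:faithful}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th:A}]
Combine Theorem \ref{Th:ff} with Example \ref{Ex:admissible}.
\end{proof}

\section{Group schemes}
\label{Se:groups}

Theorem \ref{Th:ff} applies to the non-reduced schemes $\Spec k[x]/(x^e)$, but by Theorem \ref{Th:C} its conclusion can fail for products of such schemes. For a homomorphism it is enough to look at the factors.

\subsection{A covering by a product}

\begin{Lemma}
\label{Le:product}
Let $G$ be a group scheme locally of finite type over an algebraically closed field $k$ of characteristic $p$. There are closed subschemes $Z_1,\ldots,Z_m$ of $G$ with $Z_i\cong\Spec k[x]/(x^{e_i})$ such that the multiplication
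\[
G_{\red}\times Z_1\times\ldots\times Z_m\to G
\]
is a syntomic covering.
\end{Lemma}

\begin{proof}
Let $G'$ be the kernel of a power of the Frobenius of $G$ such that $G/G'$ is smooth. It exists by \cite[VII$_{\mathrm A}$, 8.3]{SGA3}, applied to the identity component. Then $G_{\red}\to G/G'$ is a surjective homomorphism of smooth groups, hence faithfully flat. So the multiplication $G_{\red}\times G'\to G$ is a torsor under the finite group scheme $G_{\red}\cap G'$, and in particular a syntomic covering.

By \cite[III, \S3, 6.3]{DG} we can write
\[
G'=\Spec k[x_1,\ldots,x_m]/(x_1^{e_1},\ldots,x_m^{e_m})
\]
with $e_i\ge2$. Let $Z_i$ be the $i$th coordinate axis. The multiplication $Z_1\times\ldots\times Z_m\to G'$ is a morphism of finite local $k$-schemes which is bijective on tangent spaces, hence a closed immersion. Both sides have the same length, so it is an isomorphism.
\end{proof}

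\subsection{Conclusions}

By Example \ref{Ex:admissible}, the following result implies Theorem \ref{Th:B}.

\begin{Thm}
Let $X$ be strictly admissible, and let $G$ and $H$ be flat group schemes over $X$, with $G$ locally of finite presentation. Then $\Hom(G,H)$ is equivalent to the groupoid of homomorphisms $G^{\syn}\to H^{\syn}$ of group stacks over $X^{\syn}$.
\end{Thm}

\begin{proof}
A flat group scheme locally of finite presentation is syntomic, so the powers $G^n$ over $X$ are quasisyntomic. By flatness, $(G^n)^{\syn}$ is the $n$th power of $G^{\syn}$ over $X^{\syn}$, and similarly for $H$. By Corollary \ref{Co:faithful} the morphisms $(G^n)^{\syn}\to H^{\syn}$ over $X^{\syn}$ form a set. Hence a homomorphism of group stacks is simply a morphism $f\colon G^{\syn}\to H^{\syn}$ over $X^{\syn}$ that commutes with multiplication. If $f=g^{\syn}$, the same corollary shows that $g$ is unique and is a homomorphism over $X$. It remains to prove that $f$ is geometric.

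We can assume that $X=\Spf R$, where $R$ has a detecting localization $Q$ which is a finite product of fields. Let $k$ run through algebraic closures of these fields. Field extensions are quasisyntomic coverings, so $\coprod_kG_k\to G$ is dense by Lemma \ref{Le:dense-Q}. For each $k$ let
\[
Z=Z_0\times Z_1\times\ldots\times Z_m\to G_k
\]
be the covering of Lemma \ref{Le:product}, with $Z_0=(G_k)_{\red}$, and let $z\in G(Z)$ be the resulting point. By Lemma \ref{Le:dense} it suffices to show that $f\circ z^{\syn}$ is geometric for each $k$.

We have $z=z_0z_1\cdots z_m$, where $z_i\in G(Z)$ factors through the projection to $Z_i$. Each $Z_i$ is admissible. By Theorem \ref{Th:ff} it follows that $f\circ z_i^{\syn}=h_i^{\syn}$ for a morphism $h_i\colon Z\to H$, which lies over $X$ by Corollary \ref{Co:faithful}. Since $f$ commutes with multiplication,
\[
f\circ z^{\syn}=(h_0h_1\cdots h_m)^{\syn}.
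\qedhere
\]
\end{proof}

\end{document}
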